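\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Hypothesis}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator*{\wlim}{w-lim}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Hac}{\mathcal H_{\mathrm{ac}}}
\newcommand{\Hp}{\mathcal H_{\mathrm p}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Nu}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
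\newcommand{\dd}{\,\mathrm d}
\newcommand{\jx}{\langle x\rangle}

\title[Scattering theory with spectral singularities]{Scattering theory for non-self-adjoint operators without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=H_0+CWC$ be a bounded perturbation of a self-adjoint operator. We assume only that $C(H_0-z)^{-1}C$ is compact and has norm boundary values almost everywhere. For every bounded $W$ we construct regularized wave operators that are injective and have dense range in the absolutely continuous subspace of $H$. Nothing is assumed about the eigenvalues or the spectral singularities of $H$. We characterize completeness and settle a conjecture of Frantz: a spectral singularity of positive order makes both of his wave operators incomplete, while one of order zero does not. For complex potentials $V=O(\jx^{-2-\eps})$ in dimension $d\ge3$, we give a necessary and sufficient condition for asymptotic completeness, allowing resonances and Jordan blocks at zero energy.
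\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large time behavior of the equation $i\partial_tu=Hu$ when $H=H_0+V$ is a non-self-adjoint perturbation of a self-adjoint operator. The standard example is the optical model of nuclear physics, where $H_0=-\Delta$ and $V$ is a complex potential. Two phenomena obstruct a comparison with the free dynamics. Non-real eigenvalues produce exponentially growing solutions, and the weighted resolvent of $H$ may blow up at real points, called spectral singularities.

Frantz \cite{Fr} dealt with both by introducing the regularized wave operators
\begin{equation}\label{eq:Fr}
\slim_{t\to\pm\infty}e^{itH}(1-\Pi_{\mathrm p})r_\mp(H)e^{-itH_0}.
\end{equation}
Here $\Pi_{\mathrm p}$ projects onto the generalized eigenvectors, and the rational functions $r_\mp$ vanish at the singularities. He assumes a uniform limiting absorption principle for $H_0$ and makes three hypotheses on $H$: finitely many eigenvalues, finitely many singularities of finite order, and a conjugation symmetry with a non-degeneracy condition. He proves that the limits \eqref{eq:Fr} exist, are injective and have dense range in the absolutely continuous subspace, and that they are asymptotically complete if there is no singularity. He conjectures the converse \cite[Section 5.3]{Fr}.

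Our results are the following.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item With a Borel function as regularizer, the existence theorem holds without any of the three hypotheses on $H$. The limiting absorption principle for $H_0$ is needed, in norm, only at almost every energy (Theorem \ref{thm:exist}). This covers all short-range complex potentials in all dimensions. The norm boundary values cannot be replaced by a uniform bound (Theorem \ref{thm:tree}).
\item We characterize completeness (Theorem \ref{thm:crit}) and settle the conjecture (Theorem \ref{thm:conj}).
\item For $d\ge3$ and $V=O(\jx^{-2-\eps})$, we determine exactly when the \emph{unregularized} wave operators are asymptotically complete (Theorem \ref{thm:zero}). A singularity at positive energy always prevents this. A singularity at zero prevents it if and only if a certain bilinear form degenerates.
\end{enumerate}

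The subject starts with Kato's work on small smooth perturbations \cite{Ka}. Local wave operators on intervals without singularities were constructed in \cite{KaYa}, and global ones by Stepin \cite{St} when there are finitely many eigenvalues and no singularities. Closest to (1) are the works of Naboko \cite{Na} and Ryzhov \cite{Ry}, see also \cite{CKS}. They obtain densely defined or local wave operators from a functional model, when the characteristic function has boundary values almost everywhere. Our local operators are analogues of theirs, built by the stationary method \cite{Ya1} without a model. For dissipative operators, the equivalence between completeness and the absence of singularities is due to Faupin, Fr\"ohlich and Nicoleau \cite{FaFr,FaNi}. Closest to (3) is Goldberg's $L^2$ bound on the evolution in dimension three \cite{Go}. It allows rougher potentials than ours, but it excludes a zero resonance and requires the generalized null vectors to be integrable. Non-degeneracy conditions of the type that we use appear as assumptions in \cite{Aa,FaFz,Fr,Wa}.

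\medskip
\emph{Notation.} Scalar products are antilinear on the left. We write $R_0(z)=(H_0-z)^{-1}$, $R_H(z)=(H-z)^{-1}$, $\CC^\pm=\{\pm\im z>0\}$, $\R_\pm=\{\pm t>0\}$ and $\check f(t)=\int e^{-it\la}f(\la)\dd\la$. On $\R^d$ we set $\jx=(1+|x|^2)^{1/2}$ and $L^2_b=\jx^{-b}L^2$. The symbol $\lesssim$ denotes inequality up to a constant.

\section{Abstract setting}

\subsection{The model}
Let $H_0$ be any self-adjoint operator on a separable Hilbert space $\Hi$, and let
\[
H=H_0+V,\qquad V=CWC,
\]
where $C$ and $W$ are bounded and $C$ is positive and injective. Put
\[
K(z)=CR_0(z)C,\qquad K_H(z)=CR_H(z)C,\qquad T(z)=1+K(z)W.
\]
A point $z\in\rho(H_0)$ lies in $\rho(H)$ if and only if $T(z)$ is invertible. In that case
\begin{equation}\label{eq:res}
\begin{gathered}
T^{-1}=1-K_HW,\qquad(1+WK)^{-1}=1-WK_H,\qquad K_H=T^{-1}K=K(1+WK)^{-1},\\
CR_H=T^{-1}CR_0,\qquad R_H=R_0-R_0CWT^{-1}CR_0 .
\end{gathered}
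\end{equation}

\subsection{Spectral subspaces, spectral singularities}
Let $P_0$ be the projection onto the absolutely continuous subspace $\Hac(H_0)$, and let $E_0(X)=\one_X(H_0)P_0$. The closed span of the generalized eigenvectors of $H$ is $\Hp(H)$. As in \cite{FaFz,Fr}, $\Hac(H)$ is the closure of
\[
\mathcal M(H)=\Big\{u\in\Hi:\ \exists c_u,\ \forall v\in\Hi,\ \int_\R|\langle v,e^{-itH}u\rangle|^2\dd t\le c_u\|v\|^2\Big\}.
\]
No nonzero exponential polynomial is in $L^2(\R)$, so $\Hac(H)\subset\Hp(H^*)^\perp$.

Following \cite{Fr}, a point $\la$ of the essential spectrum is an outgoing/incoming \emph{spectral singularity} unless $K_H(\la\pm i\eps)W$ is defined for small $\eps>0$ and converges in norm as $\eps\to0^+$. Infinity is a singularity unless these limits exist and are bounded for large $\la$.

The \emph{order} $\nu_\pm(\la)$ is the least integer $n\ge0$ such that $|z-\la|^nT(z)^{-1}$ is defined and bounded for $z\in\CC^\pm$ near $\la$. It is $+\infty$ if there is no such $n$. We define $\nu_\pm(\infty)$ in the same way, with the factor $|z|^{-n}$.

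\section{Assumptions and main results}

\subsection{Hypotheses}
The general theory uses only the following condition.

\begin{assumption}[Almost everywhere bounds]\label{H1}
For almost every $\la\in\R$, the operators $K(\la\pm i\eps)$ and $K_H(\la\pm i\eps)$ are defined and remain bounded as $\eps\to0^+$.
\end{assumption}

It holds for $H$ if and only if it holds for $H^*$. It follows from the hypotheses of \cite{Fr}, under which the exceptional set is finite. It also follows from a condition that does not involve $W$.

\begin{assumption}[Limiting absorption principle for $H_0$]\label{H2}
The operator $K(z)$ is compact for $z\notin\R$, and $K(\la+i\eps)$ converges in norm as $\eps\to0^+$ for almost every $\la$.
\end{assumption}

\begin{proposition}\label{prop:null}
Hypothesis \ref{H2} implies Hypothesis \ref{H1} for every bounded $W$.
\end{proposition}

This is a variant of Kuroda's lemma (see \cite[Section 1.8]{Ya1}). The last hypothesis describes the setting of the conjecture.

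\begin{assumption}[Finite order]\label{H3}
The operator $C$ is $H_0$-compact, $K$ is bounded on $\CC\setminus\R$, and $\nu_\pm(\la)<\infty$ for all $\la\in\sigma(H_0)\cup\{\infty\}$.
\end{assumption}

This is the form in which Hypotheses 1 and 3 of \cite{Fr} are used there, with bounds in full one-sided neighborhoods. It implies that $P_0=1$ and that $C$ is $H_0$-smooth \cite{Ka}. By compactness, only finitely many of these orders are positive. Fix $z_0\in\rho(H)\setminus\R$ and put
\[
r_\pm(z)=(z-z_0)^{-\nu_\pm(\infty)}\prod_{\la\in\sigma(H_0)}\Big(\frac{z-\la}{z-z_0}\Big)^{\nu_\pm(\la)}.
\]
There is an open neighborhood $U$ of $\sigma(H_0)\cup\{\infty\}$ in the Riemann sphere, with $z_0\notin\overline U$, such that $r_\pm T^{-1}$ is bounded on $U\cap\CC^\pm$. By the analytic Fredholm theorem, $\sigma(H)\setminus\sigma(H_0)$ is therefore finite, and its Riesz projection $\Pi$ has finite rank. In particular Hypothesis \ref{H1} holds.

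\subsection{Main results}
Assume Hypothesis \ref{H1}. Call a bounded Borel set $X\subset\R$ \emph{regular} if, for some $\eps_0>0$, both $K$ and $K_H$ are defined and bounded on $\{\la\pm i\eps:\la\in X,\ 0<\eps<\eps_0\}$. There is an increasing sequence of regular sets $X_n$ that covers $\R$ up to a null set. Hence
\[
\D=\bigcup_{X\text{ regular}}\Ran E_0(X)
\]
is a dense subspace of $\Hac(H_0)$. We will see that $K_\pm(\la)=K(\la\pm i0)$ and $K_H(\la\pm i0)$ exist almost everywhere as strong limits. Set
\[
m_\pm(\la)=(1+\|K_+(\la)\|)^{1/2}\,(1+\|K_H(\la\pm i0)\|).
\]
We will also see that the following limits exist, for $X$ regular, $\varphi$ bounded and vanishing outside $X$, and $u\in\Ran E_0(X)$:
\begin{align}
\varphi(H)&=\wlim_{\eps\to0^+}\frac1{2\pi i}\int\varphi(\la)\big(R_H(\la+i\eps)-R_H(\la-i\eps)\big)\dd\la,\label{eq:Stone}\\
\Omega_\pm u&=\lim_{t\to\pm\infty}e^{itH}\one_X(H)e^{-itH_0}u.\label{eq:Om}
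\end{align}
The second limit does not depend on $X$. It defines the \emph{unregularized wave operators} $\Omega_\pm:\D\to\Hi$, which may be unbounded.

\begin{definition}
Let $h\in L^\infty(\R)$ be nonzero almost everywhere. A \emph{regularizer with symbol $h$} is a bounded operator $A$ that commutes with $e^{itH}$ and satisfies $A\one_X(H)=(h\one_X)(H)$ for all regular $X$. We put
\[
W_\pm(A)=\slim_{t\to\pm\infty}e^{itH}Ae^{-itH_0}P_0 .
\]
A wave operator is \emph{complete} if it defines, after extension by continuity, an isomorphism from $\Hac(H_0)$ onto $\Hac(H)$. It is \emph{asymptotically complete} if in addition $\Hac(H)=\Hp(H^*)^\perp$.
\end{definition}

The operator $(1-\Pi_{\mathrm p})r_\mp(H)$ in \eqref{eq:Fr} is a regularizer with symbol $r_\mp$. In the setting of \cite{Fr}, both notions of completeness agree with the one used there.

\begin{theorem}\label{thm:exist}
Suppose that Hypothesis \ref{H1} or Hypothesis \ref{H2} holds.
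\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $h\neq0$ almost everywhere and $hm_+m_-\in L^\infty$; for instance $h=1/(m_+m_-)$. Then $A=\slim_n(h\one_{X_n})(H)$ exists, is a regularizer with symbol $h$, and satisfies $\sup_{t\in\R}\|e^{itH}A\|<\infty$.
\item Let $A$ be any regularizer, with symbol $h$, such that $\sup_{\pm t\ge0}\|e^{itH}A\|<\infty$. Then $W_\pm(A)$ exists and equals $\Omega_\pm h(H_0)$ on $\D$. It is injective on $\Hac(H_0)$, and its range is dense in $\Hac(H)$.
\end{enumerate}
\end{theorem}

Some condition on the boundary behavior is needed.

\begin{theorem}\label{thm:tree}
There are bounded operators $H_0\ge0$ and $W$, and a compact positive injective $C$, such that $K$ is bounded on $\CC\setminus\R$ and $\Hac(H)=\{0\}$. The only bounded solution of $H\Omega=\Omega H_0$ is then $\Omega=0$.
\end{theorem}

In particular, a uniform bound on $K$ does not by itself give boundary values in norm, contrary to a remark in \cite[Section 3.1]{Fr}. We turn to completeness.

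\begin{theorem}\label{thm:crit}
Suppose that Hypothesis \ref{H1} holds. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\Omega_+$ is complete.
\item $\Omega_-$ is complete.
\item The group $e^{itH}$, $t\in\R$, is uniformly bounded on $\Hac(H)$.
\end{enumerate}
These conditions hold if $m_+(H_0)P_0$ and $m_-(H_0)P_0$ are bounded. They imply $m_\pm\lesssim m_\mp^3$ almost everywhere. An operator $W_\pm(A)$ as in Theorem \ref{thm:exist}(ii) is complete if and only if they hold and $h(H_0)$ has a bounded inverse on $\Hac(H_0)$.
\end{theorem}

\begin{theorem}\label{thm:conj}
Suppose that Hypothesis \ref{H3} holds. Then $W_\pm:=W_\pm\big(r_\mp(H)(1-\Pi)\big)$ exist, are injective, and have dense range in $\Hac(H)=\Hp(H^*)^\perp$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $W_+$ is asymptotically complete.
\item $W_-$ is asymptotically complete.
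\item $\nu_+=\nu_-=0$ on $\sigma(H_0)\cup\{\infty\}$.
\end{enumerate}
In particular, if $K(\la+i\eps)$ converges in norm at every $\la\in\sigma(H_0)$ and $H$ has a spectral singularity, then neither $W_+$ nor $W_-$ is asymptotically complete.
\end{theorem}

By Theorem \ref{thm:exist}(ii), $W_\pm$ coincide with \eqref{eq:Fr} under the hypotheses of \cite{Fr}. So the conjugation hypothesis is not needed, and the conjecture holds for singularities of positive order. It fails for singularities of order zero, which do occur (Proposition \ref{prop:order0}).

\subsection{Applications to Schr\"odinger operators}
Let $\Hi=L^2(\R^d)$, $H_0=-\Delta$, and let $V$ be a complex potential with $|V(x)|\lesssim\jx^{-2s}$. Decreasing $s$ if necessary, we assume $s<3/2$. We take $C=\jx^{-s}$ and $W=\jx^{2s}V$. If $s>1/2$, then $K$ is compact, extends norm continuously to $\overline{\CC^\pm}\setminus\{0\}$, and tends to $0$ at infinity \cite{Ag,Ya2}. So Hypothesis \ref{H2} holds. The positive spectral singularities are the $\la>0$ at which $T(\la+i0)$ or $T(\la-i0)$ is not invertible.

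\begin{theorem}\label{thm:short}
Let $d\ge1$ and $s>1/2$. Then Theorems \ref{thm:exist} and \ref{thm:crit} apply. If $h\in L^\infty$ vanishes on $(-\infty,\delta)$ for some $\delta>0$, then $\Omega_\pm h(H_0)$ is bounded if and only if $h(\la)\|K_H(\la\mp i0)\|$ is essentially bounded.
\end{theorem}

Thus a positive incoming/outgoing singularity makes $\Omega_\pm$ unbounded. By the uniform boundedness principle, $W_\pm(A)$ then fails to exist for every regularizer with symbol $1$. This was expected in \cite[Section 4.2.1]{Fr}. The threshold behaves differently. Put
\[
(f,g)=\int_{\R^d}f(x)g(x)\dd x,\qquad\Nu=\bigcup_{j\ge1}\Ker H^j .
\]

\begin{theorem}\label{thm:zero}
Let $d\ge3$ and $s>1$. Then $\Omega_+$, or equivalently $\Omega_-$, is asymptotically complete if and only if both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item $H$ has no spectral singularity in $(0,\infty)$.
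\item The bilinear form $(\cdot,\cdot)$ is non-degenerate on $\Nu$.
\end{enumerate}
In that case $\Hp(H)$ is finite-dimensional and complementary to $\Hac(H)$. If $\Pi_{\mathrm p}$ is the corresponding projection, then $e^{itH}(1-\Pi_{\mathrm p})$ is uniformly bounded and $\Omega_\pm=W_\pm(1-\Pi_{\mathrm p})$ on $\D$.
\end{theorem}

Condition (ii) is void if $0$ is not an eigenvalue, even if it is a resonance. It can fail for $V\in C_c^\infty$. Indeed, let $d=5$ and $V=\Delta\psi/\psi$, where $\psi$ is smooth, radial, nowhere zero, equal to $|x|^{-3}$ for large $|x|$, and satisfies $(\psi,\psi)=0$. The equation $H\phi=\psi$ has no radial $L^2$ solution, so the radial part of $\Nu$ is $\CC\psi$, and $(\psi,\Nu)=0$. We do not classify the threshold when $s\le1$ or $d\le2$.

\subsection{Organization of the paper and main ingredients}
In Section \ref{sec:wave} we solve the Lippmann--Schwinger equation on regular sets. Lemma \ref{lem:B} takes the place of Kato smoothness there. Section \ref{sec:AC} treats completeness and contains the two counterexamples. Section \ref{sec:Schr} is devoted to Schr\"odinger operators. Its main step is the a priori estimate of Lemma \ref{lem:apriori}, which avoids resolvent expansions at zero and the extra decay that they require. Two technical proofs are given in the appendix.

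\section{The wave operators}\label{sec:wave}

Hypothesis \ref{H1} is assumed throughout this section.

\subsection{Preliminary results}
We use an elementary fact. Suppose that $Q_\eps\to Q$ and $Q_\eps^*\to Q^*$ strongly, and that $Q_\eps^{-1}$ is uniformly bounded. Then $Q$ and $Q^*$ are bounded below, so $Q$ is invertible, and the inverses and their adjoints converge strongly.

On $\CC^+$ we have $\im K\ge0$, so $(K+i)^{-1}$ is a bounded holomorphic function. By Fatou's theorem \cite[Section V.2]{SF}, it and its adjoint have strong boundary values almost everywhere. Apply the fact above to this function and then to $T$. It follows that, almost everywhere, $K_\pm$ exist, $T_\pm=1+K_\pm W$ are invertible, and the first line of \eqref{eq:res} passes to the strong limit. The same holds for $H^*$.

Let $Z=\big((K_+-K_-)/2\pi i\big)^{1/2}$. The density of $\langle Cy,E_0(\cdot)Cy\rangle$ is $\|Zy\|^2$, and $\Ran C$ is dense. Hence
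\[
\F:\varphi(H_0)P_0Cy\longmapsto\varphi Zy
\]
extends to a unitary map from $\Hac(H_0)$ onto $\{a\in L^2(\R;\Hi):a(\la)\in\overline{\Ran Z(\la)}\text{ a.e.}\}$. It turns $H_0$ into multiplication by $\la$. By duality,
\begin{equation}\label{eq:Cu}
Cu=\int Z\F u\dd\la,\qquad u\in\D .
\end{equation}

\begin{lemma}\label{lem:B}
Let $X$ be regular. For small $\eps$, the operators $B^\eps_\pm f=\int R_0(\la\pm i\eps)Cf(\la)\dd\la$ are uniformly bounded from $L^2(X;\Hi)$ to $\Hi$. They converge weakly to operators $B_\pm$ with values in the domain of $H_0$, and
\begin{gather}
\|B_\pm f\|^2\le\sqrt{8\pi}\,\|\check f\|_{L^2(\R_\mp)}\|K_\pm f\|_{L^2},\label{eq:B1}\\
CB_\pm f=\int K_\pm f,\qquad H_0B_\pm f=B_\pm(\la f)+C\int f,\qquad(B_+-B_-)f=2\pi i\F^{-1}(Zf).\label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
Let $f_\eps=K(\cdot+i\eps)f$. The resolvent identity gives
\[
\|B^\eps_+f\|^2=\iint\frac{\langle f(\mu),f_\eps(\la)\rangle-\langle f_\eps(\mu),f(\la)\rangle}{\la-\mu+2i\eps}\dd\la\dd\mu
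=2\int_{-\infty}^0e^{2\eps t}\im\langle\check f(t),\check f_\eps(t)\rangle\dd t .
\]
The computation for $B^\eps_-$ is symmetric. Plancherel's theorem gives the uniform bound. Since $CB_\pm^\eps f\to\int K_\pm f$ and $\Ran C$ is dense, $B^\eps_\pm f$ converges weakly, and \eqref{eq:B1} follows. Next, $H_0B^\eps_\pm f=B_\pm^\eps((\la\pm i\eps)f)+C\int f$, and the graph of $H_0$ is weakly closed. Finally, by \eqref{eq:Cu}, the two sides of the last identity have the same image under the injective operator $C$.
\end{proof}

\subsection{The local wave operators}
For $u\in\D$ we now define
\begin{equation}\label{eq:LS}
\Omega_\pm u=u-B_\mp Wg,\qquad g=T_\mp^{-1}Z\F u .
\end{equation}
We will check that this agrees with \eqref{eq:Om}. Let $\Omega'_\pm$ be the corresponding operators for $H^*$. The scattering matrix $S(\la)=1-2\pi iZWT_+^{-1}Z$ acts on $\overline{\Ran Z(\la)}$. Through $\F$ it defines an operator $S:\D\to\D$.

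\begin{proposition}\label{prop:local}
The map $S$ is a bijection of $\D$, and $\Omega_-=\Omega_+S$. For $u,v\in\D$,
\begin{gather}
\|\Omega_\pm u\|\lesssim\|m_\mp(H_0)u\|,\qquad\|\Omega'_\pm u\|\lesssim\|m_\pm(H_0)u\|,\label{eq:bound}\\
e^{-itH}\Omega_\pm u=\Omega_\pm e^{-itH_0}u,\qquad\lim_{t\to\pm\infty}\|e^{-itH}\Omega_\pm u-e^{-itH_0}u\|=0,\label{eq:asym}\\
\langle\Omega'_\pm v,\Omega_\pm u\rangle=\langle v,u\rangle.\label{eq:bi}
\end{gather}
The limit \eqref{eq:Stone} exists, and
\begin{equation}\label{eq:calc}
\varphi(H)=\Omega_\pm\varphi(H_0)\big(\Omega'_\pm E_0(X)\big)^*,\qquad\varphi(H)\Omega_\pm u=\Omega_\pm\varphi(H_0)u .
\end{equation}
\end{proposition}

\begin{proof}
We have $K_\mp Wg=Z\F u-g$. So \eqref{eq:B1} gives $\|B_\mp Wg\|\lesssim\|g\|+\|Z\F u\|$. This proves \eqref{eq:bound}, since $K_{H^*}(\la\pm i0)=K_H(\la\mp i0)^*$.

By \eqref{eq:Cu} and \eqref{eq:B2}, $C\Omega_\pm u=\int g$. Hence
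\[
H\Omega_\pm u=H_0u-B_\mp(\la Wg)-CW\!\int g+CW\,C\Omega_\pm u=\Omega_\pm H_0u .
\]
Both $H_0$ and $\Omega_\pm$ are bounded on $\Ran E_0(X)$, so the first part of \eqref{eq:asym} follows. The difference in the second part is $-B_\mp(e^{-it\la}Wg)$, which tends to $0$ by \eqref{eq:B1}. To get \eqref{eq:bi}, let $t\to\pm\infty$ in $\langle e^{-itH^*}\Omega'_\pm v,e^{-itH}\Omega_\pm u\rangle$, which does not depend on $t$.

Since $T_-=T_+-2\pi iZ^2W$, we have
\begin{equation}\label{eq:TS}
T_+^{-1}Z=T_-^{-1}ZS .
\end{equation}
With the last identity in \eqref{eq:B2}, this gives $\Omega_-=\Omega_+S$. In the same way $\Omega_+=\Omega_-\tilde S$, where $\tilde S=1+2\pi iZWT_-^{-1}Z$. The operators $\Omega_\pm$ are injective by \eqref{eq:bi}, so $\tilde S=S^{-1}$.

The integrals in \eqref{eq:Stone} are uniformly bounded in $\eps$. Indeed, insert the last formula of \eqref{eq:res}. The term $R_0$ gives a Poisson integral, and the other term is controlled by the adjoints of $B^\eps_\pm$. So it suffices to identify the limit after multiplying by $C$ on both sides. By \eqref{eq:res}, for either sign,
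\begin{equation}\label{eq:jump}
K_H(\la+i0)-K_H(\la-i0)=2\pi i\,T_\mp^{-1}Z^2(1+WK_\pm)^{-1}.
\end{equation}
On the other hand $C\Omega_\pm u=\int T_\mp^{-1}Z\F u$. The same formula for $H^*$ gives, by duality,
\[
\F\big(\Omega'_\pm E_0(X)\big)^*Cy=\one_XZ(1+WK_\pm)^{-1}y .
\]
These three identities prove the first formula in \eqref{eq:calc}. The second follows from \eqref{eq:bi}.
\end{proof}

\begin{proposition}\label{prop:dense}
The space $\Omega_+\D=\Omega_-\D$ is dense in $\Hac(H)$.
\end{proposition}

\begin{proof}
If $u\in\Ran E_0(X)$ and $\F u$ is bounded, then $u\in\mathcal M(H_0)$, so $\Omega_\pm u\in\mathcal M(H)$ by \eqref{eq:asym}. Hence $\Omega_\pm\D\subset\Hac(H)$.

Now let $w\in\mathcal M(H)$. For $z\in\CC^+$ the integral $y(z)=i\int_0^\infty e^{itz}e^{-itH}w\dd t$ converges weakly and is holomorphic in $z$. For $v$ in the domain of $H^*$, the identity $\langle(H^*-\bar z)v,y(z)\rangle=\langle v,w\rangle$ holds for large $\im z$, hence on $\CC^+$. So $y(z)=R_H(z)w$ on $\CC^+\cap\rho(H)$. The same argument applies in $\CC^-$. Take $v\perp\Omega_+\D$ and put $F(t)=\langle v,e^{-itH}w\rangle$. For $\la$ in a regular set and small $\eps$ we obtain
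\[
\langle v,(R_H(\la+i\eps)-R_H(\la-i\eps))w\rangle=i\int_\R e^{it\la-\eps|t|}F(t)\dd t .
\]
By \eqref{eq:calc}, $\langle v,\varphi(H)w\rangle=0$ for all $\varphi$ as in \eqref{eq:Stone}. So the Fourier transform of $F\in L^2$ vanishes almost everywhere on each $X_n$. Thus $F=0$, and $\langle v,w\rangle=0$.
\end{proof}

\subsection{The regularized wave operators}
By \eqref{eq:calc}, a bounded operator $A$ commuting with $e^{itH}$ has symbol $h$ if and only if $A\Omega_\pm=\Omega_\pm h(H_0)$ on $\D$. A finite-rank projection commuting with $H$ vanishes on $\Hac(H)$, because the range of its adjoint lies in $\Hp(H^*)$. Hence $r_\mp(H)(1-\Pi)$ and $r_\mp(H)(1-\Pi_{\mathrm p})$ are regularizers with symbol $r_\mp$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(i) By \eqref{eq:bound}, $\Omega_+m_-(H_0)^{-1}$ and $\Omega'_+m_+(H_0)^{-1}$ extend to bounded operators $U_1$ and $U_2$ from $\Hac(H_0)$ to $\Hi$. By \eqref{eq:calc},
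\[
e^{itH}(h\one_{X_n})(H)=(h\one_{X_n})(H)e^{itH}=U_1e^{itH_0}(hm_+m_-)(H_0)E_0(X_n)U_2^* .
\]
This is uniformly bounded and converges strongly as $n\to\infty$. The second formula in \eqref{eq:calc} gives $A\Omega_\pm=\Omega_\pm h(H_0)$.

(ii) For $u\in\D$, \eqref{eq:asym} gives
\[
e^{itH}Ae^{-itH_0}u-A\Omega_\pm u=e^{itH}A\big(e^{-itH_0}u-e^{-itH}\Omega_\pm u\big)\to0\qquad(t\to\pm\infty).
\]
With $\one_X(H)$ in place of $A$, this proves \eqref{eq:Om}. By density, $W_\pm(A)$ exists and extends $\Omega_\pm h(H_0)$. By \eqref{eq:bi} and continuity,
\[
\langle\Omega'_\pm v,W_\pm(A)u\rangle=\langle v,h(H_0)u\rangle,\qquad v\in\D,\ u\in\Hac(H_0).
\]
This proves injectivity. Finally, $h(H_0)\Ran E_0(X)$ is dense in $\Ran E_0(X)$, where $\Omega_\pm$ is bounded. So the closure of the range is $\Hac(H)$ by Proposition \ref{prop:dense}.
\end{proof}

\section{Asymptotic completeness}\label{sec:AC}

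\subsection{Asymptotic completeness and spectral singularities}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Each of (a) and (b) implies (c) by intertwining. If (c) holds with bound $M$, then $M^{-1}\|w\|\le\|e^{-itH}w\|\le M\|w\|$ on $\Hac(H)$. Take $w=\Omega_\pm u$ and let $t\to\pm\infty$. We get $M^{-1}\|u\|\le\|\Omega_\pm u\|\le M\|u\|$. With Proposition \ref{prop:dense}, this gives (a) and (b).

If $m_\pm(H_0)P_0$ are bounded, then $\Omega_\pm$ and $\Omega'_\pm$ are bounded. By \eqref{eq:bi}, $\Omega_\pm$ are also bounded below, hence complete.

If (a) and (b) hold, then $S$ and $S^{-1}$ are bounded. By \eqref{eq:jump} and \eqref{eq:TS},
\[
\|K_H(\la+i0)-K_H(\la-i0)\|=2\pi\|T_-^{-1}ZSZ(1+WK_-)^{-1}\|\lesssim m_-^2 .
\]
So $m_+\lesssim m_-^3$. The other inequality is symmetric.

If $W_\pm(A)$ is complete, then (c) holds by intertwining. Under (c), we have $W_\pm(A)=\Omega_\pm h(H_0)$ with $\Omega_\pm$ an isomorphism. The last assertion follows.
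\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
\emph{Existence.} We argue as in \cite[Lemma 4.5]{Fr}. Let $u'=(1-\Pi)u$. The function $F(z)=CR_H(z)r_\pm(H)u'$ is holomorphic off $\sigma(H_0)$ and is $O(\|u\|)$ outside $U$. In $U\cap\CC^\pm$,
\[
F(z)=r_\pm(z)T(z)^{-1}CR_0(z)u'+CR_H(z)\big(r_\pm(H)-r_\pm(z)\big)u' .
\]
The function $r_\pm$ is a polynomial in $(z-z_0)^{-1}$, and
\[
R_H(z)\big(R_H(z_0)-(z-z_0)^{-1}\big)=-(z-z_0)^{-1}R_H(z_0).
\]
So $\|F(z)\|\lesssim\|CR_0(z)u'\|+\|u\|/(1+|z|)$ on $\CC^\pm$. As $C$ is $H_0$-smooth, $F$ belongs to the Hardy space $H^2(\CC^\pm;\Hi)$. The Paley--Wiener theorem gives
\begin{equation}\label{eq:smooth}
\int_{\R_\pm}\|Ce^{-itH}r_\pm(H)(1-\Pi)u\|^2\dd t\lesssim\|u\|^2 .
\end{equation}
By Duhamel's formula and the $H_0$-smoothness of $C$, the operators $e^{-itH}r_\pm(H)(1-\Pi)$ are uniformly bounded for $\pm t\ge0$. So Theorem \ref{thm:exist}(ii) applies.

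\emph{The range.} The operator $H^*$ also satisfies Hypothesis \ref{H3}, with $\nu_+$ and $\nu_-$ exchanged. Let $A=r_+(H)r_-(H)(1-\Pi)$. Then \eqref{eq:smooth} for $H^*$ gives $\int_\R\|Ce^{itH^*}A^*v\|^2\dd t\lesssim\|v\|^2$. Hence $\Ran(AC)\subset\mathcal M(H)$, and
\begin{equation}\label{eq:perp}
\Hac(H)^\perp\subset\Ker A^*\subset\Hp(H^*).
\end{equation}
Therefore $\Hac(H)=\Hp(H^*)^\perp$; compare \cite{FaFz}.

\emph{Completeness.} If (c) holds, then $r_\pm=1$ and $m_\pm$ are bounded on $\sigma(H_0)$. Theorem \ref{thm:crit} gives (a) and (b).

Suppose that (a) holds. By Theorem \ref{thm:crit}, $r_-(H_0)$ is invertible. Hence $\nu_-=0$ on $\sigma(H_0)$, and also at infinity if $H_0$ is unbounded. If $H_0$ is bounded, $\nu_\pm(\infty)=0$ trivially. So $m_-$ is bounded on $U\cap\R$. Since $m_+\lesssim m_-^3$, the function $T_+^{-1}$ is essentially bounded there too.

Take a small half-disc in $\CC^+$ centered at $\la\in\sigma(H_0)$. There, each matrix element of $T^{-1}$ is the quotient of a bounded holomorphic function by the outer function $(z-\la)^{\nu_+(\la)}$. Its boundary values are essentially bounded, uniformly over unit vectors. By Smirnov's maximum principle \cite{Ko}, $T^{-1}$ is bounded on the half-disc, so $\nu_+(\la)=0$. The change of variable $z\mapsto-1/z$ gives $\nu_+(\infty)=0$. Thus (a) implies (c). By symmetry, so does (b).

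Finally, suppose that (c) holds and that $K$ has norm limits at every point of $\sigma(H_0)$. Then $T(\la\pm i\eps)$ converges in norm and has bounded inverses, so the inverses converge in norm. The limits are bounded for large $\la$. Hence $H$ has no spectral singularity.
\end{proof}

\subsection{Two counterexamples}
Both use the following block. Let $\varrho$ be a probability density on $[-1,1]$ such that $G(z)=\int\varrho(x)(x-z)^{-1}\dd x$ is bounded. Let $p_0=1,p_1,\dots$ be the orthonormal polynomials in $L^2(\varrho)$. Each function $\langle p_i,(x-z)^{-1}p_j\rangle$ is the sum of $p_ip_jG$ and a polynomial, and it vanishes at infinity, so it is bounded. Put $C_\varrho=\sum c_j\langle p_j,\cdot\rangle p_j$, where $c_0=1$ and $c_j>0$ decreases fast enough. Then $C_\varrho$ is compact and injective. The function $C_\varrho(x-z)^{-1}C_\varrho$ is bounded, and it is norm continuous up to the axis wherever $G$ is.

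\begin{proposition}\label{prop:order0}
There is a pair $(H,H_0)$ satisfying all the hypotheses of \cite{Fr} such that $H$ has a spectral singularity and both operators \eqref{eq:Fr} are asymptotically complete.
\end{proposition}

\begin{proof}
Take $\varrho=\kappa(1-x^2)(2+\sin\log|x|)$, with $\kappa$ the normalizing constant. It is even and Lipschitz away from $0$, and $|x\varrho'(x)|\lesssim1$. Rescaling by $|z|$ in $G(z)=\int_0^12z\varrho(x)(x^2-z^2)^{-1}\dd x$ shows that $G$ is bounded. It also gives
\[
G(i\eps)=i\pi\kappa\Big(2+\frac{\sin\log\eps}{\cosh(\pi/2)}\Big)+o(1).
\]
Let $H_0=x+1$, $C=C_\varrho$ and $W=\tau\langle p_0,\cdot\rangle p_0$, with $\tau>0$ so small that $\|KW\|\le1/2$. Then $K_H$ is bounded, so the self-adjoint operator $H$ has no eigenvalue, and all orders vanish. Complex conjugation is the symmetry required in \cite{Fr}. Every point other than $1$ is regular. But $\langle p_0,T(1+i\eps)^{-1}p_0\rangle=(1+\tau G(i\eps))^{-1}$ has no limit. We conclude by Theorem \ref{thm:conj}.
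\end{proof}

The next construction amplifies a wave of any energy along infinitely many resonators of decreasing width. Weighted shifts were used for other counterexamples on absolutely continuous subspaces in \cite{Ro}.

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Take $\varrho=\frac34(1-x^2)$, and note that $|G|\ge1/4$ on $[2,3]$. Consider the rooted tree in which each vertex has $19$ children. For a vertex $\alpha$ of depth $n$, put $\ell_\alpha=2^{-n}$. Put $x_\alpha=10$ at the root, and give the children $\beta$ of $\alpha$ the values $x_\beta=x_\alpha+j\ell_\beta$, $j=-9,\dots,9$. On $\Hi=\bigoplus_\alpha L^2(\varrho)$ let
\[
H_0=\bigoplus_\alpha H_\alpha,\qquad H_\alpha=x_\alpha+\ell_\alpha x,\qquad C=\bigoplus_\alpha\ell_\alpha^{1/2}C_\varrho .
\]
Then $0\le H_0\le20$, $C$ is compact, and $K$ is bounded by scaling. Let $e_\alpha$ be the vector $p_0$ of the summand $\alpha$. Define $We_\alpha=20\sum_\beta e_\beta$, where $\beta$ runs over the children of $\alpha$. Put $W=0$ on the orthogonal complement of the $e_\alpha$.

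Let $u\in\mathcal M(H)$. Write $\langle y,e^{-itH}u\rangle=\check f_y(t)$, so that $\|f_y\|_{L^2}\lesssim\|y\|$ and $f_{H^*y}=\la f_y$. The formula $\langle y,\Phi\varphi\rangle=\int\varphi f_y$ defines a bounded map $\Phi:L^2(\R)\to\Hi$. It satisfies $H\Phi\varphi=\Phi(\la\varphi)$ for compactly supported $\varphi$. Put $g_\alpha=f_{Ce_\alpha}$. For a child $\beta$ of $\alpha$, the component $\Phi_\beta$ satisfies
\[
H_\beta\Phi_\beta\varphi-\Phi_\beta(\la\varphi)=-20\Big(\int\varphi g_\alpha\Big)Ce_\beta .
\]
The interval $Y_\beta=x_\beta+\ell_\beta[2,3]$ is disjoint from $\sigma(H_\beta)$. So on $L^2(Y_\beta)$ this Sylvester equation has a unique bounded solution, namely $\Phi_\beta\varphi=-20\int\varphi g_\alpha(H_\beta-\la)^{-1}Ce_\beta\dd\la$. Pairing with $Ce_\beta$ gives
\[
|g_\beta(\la)|=20\,\big|G\big((\la-x_\beta)/\ell_\beta\big)\big|\,|g_\alpha(\la)|\ge5|g_\alpha(\la)|\qquad\text{a.e. on }Y_\beta .
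\]
Let $I_\alpha=x_\alpha+\ell_\alpha[-3,3]$. The intervals $Y_\beta\subset I_\beta$ cover $I_\alpha$, so $\sum_\beta\int_{I_\beta}|g_\beta|^2\ge25\int_{I_\alpha}|g_\alpha|^2$. After $n$ iterations we get $25^n\int_{I_\alpha}|g_\alpha|^2\lesssim19^n$. Hence $g_\alpha=0$ on $I_\alpha$ for every $\alpha$.

Suppose that the component $\alpha$ of $e^{-itH}u$ is $e^{-itH_\alpha}u_\alpha$, as is the case at the root. Then $g_\alpha$ is a rescaled copy of $\varrho u_\alpha$, supported in $I_\alpha$. So $u_\alpha=0$, and the components at the children of $\alpha$ evolve freely as well. By induction $u=0$. Finally, a bounded solution of $H\Omega=\Omega H_0$ maps the dense set $\mathcal M(H_0)$ into $\mathcal M(H)=\{0\}$.
\end{proof}

\section{Schr\"odinger operators}\label{sec:Schr}

For $f\in L^2(\R^d)$, let
\[
n_f(\la)^2=\tfrac12\la^{d/2-1}\int_{\mathbb S^{d-1}}|\hat f(\sqrt\la\,\theta)|^2\dd\theta
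\]
be its spectral density for $H_0$. Then $n_{\bar f}=n_f$ and $\|Z(\la)y\|=n_{Cy}(\la)$.

\subsection{Positive energies}
We use two classical results, for $\la>0$. If $f\in L^2_b$ with $b>1/2$ and $n_f(\la)=0$, then $R_0(\la\pm i0)f$ and its gradient belong to $L^2_{b-1}$ \cite[Section 3]{Ag}. If $|(\Delta+\la)\psi|\lesssim|x|^{-1}|\psi|$ and $\psi,\nabla\psi\in L^2_b$ for all $b$, then $\psi=0$ \cite[Section 14.7]{Ho}.

\begin{proof}[Proof of Theorem \ref{thm:short}]
The condition is sufficient by \eqref{eq:bound}. We prove that it is necessary for $\Omega_-$; the other case is symmetric.

Let $\la>0$, and suppose that $T_+g=0$ and $ZWg=0$ at $\la$. Then $\psi=-R_0(\la+i0)CWg$ satisfies
\[
C\psi=g,\qquad\psi=-R_0(\la+i0)V\psi,\qquad n_{V\psi}(\la)=0.
\]
Each use of the first result improves the decay of $V\psi$ by $2s-1>0$. The second result then gives $\psi=0$, so $g=0$. The same argument with $\bar V$ shows that $T_+^*y=0$ and $Zy=0$ imply $y=0$. The operator $T_+-1$ is compact and tends to $0$ at infinity, and $T_+$ and $Z$ are continuous. Hence, uniformly for $\la\ge\delta$,
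\[
\|y\|\lesssim\|T_+^*y\|+\|Zy\|,\qquad\|g\|\lesssim\|T_+g\|+\|ZWg\| .
\]
Using these inequalities in turn, we get almost everywhere on $[\delta,\infty)$
\[
\|K_H(\la+i0)\|\lesssim\|T_+^{-1}\|\lesssim1+\|T_+^{-1}Z\|\lesssim1+\|ZWT_+^{-1}Z\|\lesssim1+\|S(\la)\| .
\]
If $\Omega_-h(H_0)$ is bounded, then Proposition \ref{prop:local} gives, for $u\in\D$,
\[
\|Sh(H_0)u\|=\lim_{t\to+\infty}\|\Omega_-h(H_0)e^{-itH_0}u\|\lesssim\|u\|.
\]
So $hS$ is essentially bounded, and the claim follows.
\end{proof}

\subsection{Estimates at the threshold}
From now on $d\ge3$ and $1<s<3/2$, and we fix $0<\sigma<s-1$. We recall that $K(z)\to K(0)=CH_0^{-1}C$ in norm as $z\to0$, and that
\begin{equation}\label{eq:KY}
\sup_{z\notin[0,\infty)}\big\||x|^{-1}R_0(z)|x|^{-1}\big\|<\infty,\qquad\|Z(\la)\|\lesssim\la^{(s-1)/2}.
\end{equation}
See \cite{KY,Ya2}. The second bound is the homogeneous trace inequality on spheres.

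The kernel of $T(0)$ is finite-dimensional and is described as in \cite{JK}. It consists of the vectors $C\psi$ with $\psi\in\dot H^1$ and $\psi=-H_0^{-1}V\psi$. Such a $\psi$ is bounded by elliptic regularity, and iterating the equation gives $|\psi|\lesssim\jx^{2-d}$. If $\int V\psi=0$, further iteration gives $|\psi|\lesssim\jx^{2-d-\theta}$ for all $\theta<1$. Therefore
\begin{equation}\label{eq:ker}
\Ker T(0)=C\Ker H\dotplus\CC\,C\psi_0 .
\end{equation}
The resonance $\psi_0$ can be present only if $d\in\{3,4\}$. We normalize it so that $f_0=V\psi_0$ has integral $1$, and we note that $|f_0|\lesssim\jx^{2-d-2s}$. If there is no resonance, all terms involving $\psi_0$ below are omitted.

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:decay}
If $\phi\in\Nu$, then $\tilde\phi:=|\phi|+\jx|\nabla\phi|+\jx^2|\Delta\phi|$ belongs to $L^2_\sigma$.
\end{lemma}

For small $z\notin[0,\infty)$, put $k=|z|^{1/2}$ and
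\[
\beta=\begin{cases}k^{-1/2},&d=3,\\|\log k|^{1/2},&d=4,\end{cases}\qquad
\eta=\begin{cases}k^\sigma,&d\ne4,\\1/\beta,&d=4.\end{cases}
\]

\begin{lemma}\label{lem:est}
For fixed $\phi,\phi'\in\Nu$, as $z\to0$,
\begin{gather}
\|CR_0(z)\phi\|\lesssim k^{\sigma-1},\qquad|(\phi',R_0(z)\phi)|\lesssim k^{2\sigma-2},\qquad n_\phi(k^2)\lesssim k^{\sigma-1},\label{eq:e1}\\
|(f_0,R_0(z)\phi)|\lesssim\eta\beta,\qquad\|T(z)C\psi_0\|\lesssim k^{1+\sigma}\beta,\qquad|(WC\psi_0,T(z)C\psi_0)|\gtrsim k^2\beta^2 .\label{eq:e2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ on the unit ball. Put $\phi^k=(1-\chi(kx))\phi$ and $q_z=z(\phi-\phi^k)+H_0\phi^k$. Then
\begin{equation}\label{eq:split}
zR_0(z)\phi=R_0(z)q_z-\phi^k,\qquad|q_z|\lesssim k^2\langle kx\rangle^{-2}\tilde\phi .
\end{equation}
By Lemma \ref{lem:decay}, $\||x|q_z\|+\||x|^{-1}\phi^k\|\lesssim k^{1+\sigma}$. So \eqref{eq:KY} gives $\||x|^{-1}R_0(z)\phi\|\lesssim k^{\sigma-1}$. It follows that
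\[
z(\phi',R_0(z)\phi)=(R_0(z)\phi',q_z)-(\phi',\phi^k)=O(k^{2\sigma}).
\]
This argument also applies to $\phi'=\bar\phi$, which gives the bound on $n_\phi$. This proves \eqref{eq:e1}.

Now let $d\in\{3,4\}$. With $\im\sqrt z>0$, the kernel $G_z(r)$ of $R_0(z)$ is $e^{i\sqrt zr}/4\pi r$ if $d=3$, and $i\sqrt zH_1^{(1)}(\sqrt zr)/8\pi r$ if $d=4$. In both cases
\[
|G_z(r)|\lesssim r^{2-d}\langle kr\rangle^{1/2},\qquad|G_z(r)-G_0(r)|\lesssim r^{2-d}(kr)^{d/2-1+\sigma}.
\]
The first bound gives $|R_0(z)f_0|\lesssim\jx^{2-d}\langle kx\rangle^{1/2}$. By \eqref{eq:split},
\[
|(f_0,R_0(z)\phi)|\lesssim\int\tilde\phi\,\jx^{2-d}\langle kx\rangle^{-3/2}\lesssim\big\|\jx^{2-d-\sigma}\langle kx\rangle^{-3/2}\big\|\lesssim\eta\beta .
\]
Next, $T(z)C\psi_0=C(R_0(z)-H_0^{-1})f_0$. By the second bound, this is $O(k^{d/2-1+\sigma}\jx^{1+\sigma-s-d/2})$, so its norm is $O(k^{1+\sigma}\beta)$. Finally,
\[
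(WC\psi_0,T(z)C\psi_0)=\iint f_0(x)f_0(y)(G_z-G_0)(|x-y|)\dd x\dd y .
\]
If $d=3$, then $(G_z-G_0)/\sqrt z\to i/4\pi$ boundedly. If $d=4$, then $(G_z-G_0)/(z\log k)\to-1/8\pi^2$, and this quotient is $O(1+\log_+(1/r))$. Dominated convergence and $\int f_0=1$ give the lower bound.
\end{proof}

\begin{lemma}\label{lem:apriori}
Suppose that $(\cdot,\cdot)$ is non-degenerate on $\Nu$. Then $\dim\Nu<\infty$ and $\nu_\pm(0)<\infty$. Let $\la>0$ be small and $\|a\|\le1$. Using \eqref{eq:ker}, decompose $g=T_\pm(\la)^{-1}Z(\la)a$ as
\begin{equation}\label{eq:dec}
g=C\psi+\gamma C\psi_0+g',\qquad\psi\in\Ker H,\quad\gamma\in\CC,\quad g'\perp\Ker T(0).
\end{equation}
Then, with $\omega(\la)=\la^{-1/2}|\log\la|^{-1}$, we have for almost every such $\la$
\begin{equation}\label{eq:sizes}
\|g'\|\lesssim1,\qquad\|\psi\|\lesssim\omega(\la),\qquad|\gamma|\lesssim\begin{cases}\la^{-1/4},&d=3,\\\omega(\la),&d=4.\end{cases}
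\end{equation}
\end{lemma}

\begin{proof}
The operator $H$ is symmetric for $(\cdot,\cdot)$. If $\dim\Nu=\infty$, then the decreasing finite-dimensional spaces $H^j\Nu\cap\Ker H$ are all nonzero. A nonzero vector in their intersection is orthogonal to $\Nu$ for the bilinear form, which is excluded. So $\dim\Nu<\infty$, and the bounds of Lemma \ref{lem:est} are uniform on the unit ball of $\Nu$.

Let $z\notin[0,\infty)$ be small. Decompose an arbitrary $g\in\Hi$ as in \eqref{eq:dec}, and put $b=T(z)g$. For $\phi\in\Nu$ let $\phi_z=(H|_\Nu-z)^{-1}\phi$. Define
\begin{align*}
x_1&=\|\psi\|,&x_2&=\beta|\gamma|,&x_3&=\|g'\|/k,\\
y_1&=\sup_{\phi\in\Nu,\,\|\phi\|\le1}|(WC\phi_z,b)|,&y_2&=\frac{|(WC\psi_0,b)|}{k^2\beta},&y_3&=\|b\|/k .
\end{align*}
We claim that $x_i\lesssim y_i+\eta(x_1+x_2+x_3)$ for $i=1,2,3$. We use the identities
\[
(Wy,T(z)g)=(T(z)y,Wg),\qquad T(z)C\phi=CR_0(z)(H-z)\phi .
\]
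In particular $T(z)C\psi=-zCR_0(z)\psi$ and $T(z)C\phi_z=CR_0(z)\phi$.

For $i=3$, note that $T(z)$ is uniformly bounded below on $(\Ker T(0))^\perp$. So Lemma \ref{lem:est} gives
\[
\|g'\|\lesssim\|b\|+k^{1+\sigma}(\|\psi\|+\beta|\gamma|).
\]
For $i=1$, we use $V\psi=-H_0\psi$ to obtain
\[
(WC\phi_z,b)=(CR_0(z)\phi,Wg)=-(\phi,\psi)-z(\phi,R_0(z)\psi)+\gamma(f_0,R_0(z)\phi)+(CR_0(z)\phi,Wg').
\]
By non-degeneracy, $\|\psi\|\lesssim\sup_{\|\phi\|\le1}|(\phi,\psi)|$. The last three terms are $O(k^{2\sigma}x_1+\eta x_2+k^\sigma x_3)$. For $i=2$, we have
\[
(WC\psi_0,b)=\gamma(WC\psi_0,T(z)C\psi_0)-z(f_0,R_0(z)\psi)+(T(z)C\psi_0,Wg').
\]
Divide by $k^2\beta$ and apply \eqref{eq:e2}. This proves the claim. Since $\eta\to0$, it follows that
\begin{equation}\label{eq:xy}
x_i\lesssim y_i+\eta(y_1+y_2+y_3),\qquad i=1,2,3 .
\end{equation}
We have $\|\phi_z\|\lesssim|z|^{-\dim\Nu}\|\phi\|$. Hence $\|g\|\lesssim|z|^{-N}\|T(z)g\|$ for some $N$. By the Fredholm alternative, $\nu_\pm(0)<\infty$.

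For fixed $g$, both sides of \eqref{eq:xy} are continuous up to $z=\la\pm i0$. So we may take $b=Z(\la)a$. The function $V\phi_\la-\phi=-(H_0-\la)\phi_\la$ has a Fourier transform that vanishes on the sphere $|\xi|^2=\la$. Therefore
\[
|(WC\phi_\la,b)|\le n_{V\phi_\la}(\la)=n_\phi(\la).
\]
With \eqref{eq:e1} and \eqref{eq:KY}, this gives $y_1+y_3\lesssim k^{\sigma-1}$. Since $f_0\in L^1$, we have $n_{f_0}(\la)\lesssim k^{d/2-1}$. So $y_2\lesssim1/k$ if $d=3$, and $y_2\lesssim1/(k\beta)$ if $d=4$. Inserting these bounds in \eqref{eq:xy} gives \eqref{eq:sizes}.
\end{proof}

The unbounded coefficients in \eqref{eq:sizes} are compensated by the following weighted estimates.

\begin{lemma}\label{lem:weight}
Let $f,v\in L^2(\R^d)$ and $F(\la)=\langle v,R_0(\la\pm i0)f\rangle$.
\begin{enumerate}[label=(\roman*)]
\item If $n_f(\mu)\lesssim\mu^{1/4}$ on $(0,1)$, then $\|\la^{-1/4}F\|_{L^2(0,1/2)}\lesssim\|v\|$.
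\item If $n_f(\mu)\lesssim\mu^{1/2}$ on $(0,1)$, then $\|\omega F\|_{L^2(0,1/2)}\lesssim\|v\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F(\la)=\int_0^\infty q(\mu)(\mu-\la\mp i0)^{-1}\dd\mu$ with $|q|\le n_fn_v$. The region $\mu>1$ contributes $O(\|v\|)$, and both weights belong to $L^2(0,1/2)$. So we may assume that $q$ is supported in $(0,1)$. Then (i) is the boundedness of the Hilbert transform on $L^2(|\la|^{-1/2}\dd\la)$.

For (ii), write $q=\sqrt\mu\,p$ with $\|p\|_{L^2}\lesssim\|v\|$, and use
\[
\frac{\sqrt\mu}{\mu-\la\mp i0}=\frac{\sqrt\la}{\mu-\la\mp i0}+\frac1{\sqrt\mu+\sqrt\la}.
\]
Since $\sqrt\la\,\omega$ is bounded, the first term is controlled by the Hilbert transform on $L^2$. The second contributes at most $\|p\|_{L^2}+\int_\la^1|p(\mu)|\mu^{-1/2}\dd\mu$. In the variable $\tau=-\log\la$, the bound needed for this integral is Hardy's inequality $\int_0^\infty\tau^{-2}(\int_0^\tau P)^2\dd\tau\le4\int_0^\infty P^2$.
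\end{proof}

\subsection{Asymptotic completeness}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Assume (i) and (ii). Let $\delta$ be small. Let $u\in\D$ have spectral support in $(0,\delta)$, and decompose $g=T_\mp^{-1}Z\F u$ as in \eqref{eq:dec} at each $\la$. We estimate the three parts of $B_\mp Wg$ in \eqref{eq:LS}.

Since $K$ is bounded, \eqref{eq:B1} and \eqref{eq:sizes} give $\|B_\mp Wg'\|\lesssim\|u\|$. Expand $\psi$ in a basis $(\psi_j)_{j\ge1}$ of $\Ker H$. The scalar product of $v$ with the remaining parts is a finite sum of terms
\[
\int_0^\delta\alpha_j(\la)\langle v,R_0(\la\mp i0)V\psi_j\rangle\dd\la,\qquad j\ge0 .
\]
For $j\ge1$ we have $|\alpha_j|\lesssim\omega\|\F u(\la)\|$ and $n_{V\psi_j}=\la n_{\psi_j}\lesssim\la^{1/2}$. The same two bounds hold for $j=0$ if $d=4$. For $j=0$ and $d=3$ we have $|\alpha_0|\lesssim\la^{-1/4}\|\F u(\la)\|$ and $n_{f_0}\lesssim\la^{1/4}$. By Lemma \ref{lem:weight} and the Cauchy--Schwarz inequality, each term is $O(\|u\|\|v\|)$.

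On $[\delta,\infty)$ the functions $m_\pm$ are bounded by (i). So $\Omega_\pm$ are bounded on $\D$. The potential $\bar V$ also satisfies (i) and (ii), so $\Omega'_\pm$ are bounded too. By \eqref{eq:bi} and Proposition \ref{prop:dense}, $\Omega_\pm$ are complete.

By (i) and Lemma \ref{lem:apriori}, Hypothesis \ref{H3} holds, and only the point $0$ can have positive order. So $\Hac(H)=\Hp(H^*)^\perp$ by Theorem \ref{thm:conj}, and $\Omega_\pm$ are asymptotically complete. By \eqref{eq:perp} and $\dim\Nu<\infty$, the space $\Hp(H^*)$ is finite-dimensional. Its complex conjugate $\Hp(H)$ has the same dimension. It meets $\Hac(H)$ only in $0$, because $H|_{\Hac(H)}$ is similar to $H_0$. So these two subspaces are complementary. Theorems \ref{thm:crit} and \ref{thm:exist}(ii) give the remaining assertions.

Conversely, suppose that one of $\Omega_\pm$ is asymptotically complete. By Theorem \ref{thm:crit}, both are. If $T_\pm(\la_0)$ were not invertible for some $\la_0>0$, then by continuity $\|K_H(\la\pm i0)\|$ would tend to infinity as $\la\to\la_0$. This contradicts Theorem \ref{thm:short}, so (i) holds.

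If (ii) fails, the radical of the form is a nonzero $H$-invariant subspace of $\Nu$. It therefore contains some $\psi\ne0$ with $H\psi=0$. Generalized eigenvectors for distinct eigenvalues are orthogonal for the bilinear form. Hence $(\psi,\Hp(H))=0$, that is, $\psi\in\Hp(H^*)^\perp$. Then $\Omega_+^{-1}\psi$ is an eigenvector of $-\Delta$, which is impossible.
\end{proof}

\appendix
\section{Proofs of Proposition \ref{prop:null} and Lemma \ref{lem:decay}}

\begin{proof}[Proof of Proposition \ref{prop:null}]
We treat $\CC^+$; the other half-plane is symmetric. Let $E$ be the set of $\la$ such that $K_+(\la)$ exists in norm and $1+K_+(\la)W$ is not invertible. It suffices to show that $E$ is null.

For $\la\in E$, the function $\log\|(K(z)+i)^{-1}-(K_+(\la)+i)^{-1}\|$ is subharmonic and bounded above. It tends to $-\infty$ as $z\to\la$ vertically. By the two-constants theorem, as in Lindel\"of's theorem, it does so nontangentially. So $K(z)\to K_+(\la)$ nontangentially in norm.

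Suppose that $|E|>0$. Some countable set of finite-rank operators is dense in the compact operators. Hence there are a finite-rank operator $L$, a number $\delta>0$, and a compact set $F\subset E$ of positive measure and diameter less than $\delta$, such that $\|K(z)W-L\|\le1/2$ on
\[
\Gamma=\{z:\operatorname{dist}(\re z,F)<\im z<\delta\}.
\]
This is a Jordan domain with rectifiable boundary. The function
\[
D(z)=\det\big(1+(1+K(z)W-L)^{-1}L\big)
\]
is bounded and holomorphic on $\Gamma$. It vanishes exactly where $T(z)$ is not invertible, and it tends to $0$ nontangentially at each point of $F$. By the Riesz--Privalov uniqueness theorem \cite{Ko}, $D\equiv0$. This contradicts the analytic Fredholm theorem, since $T(z)$ is invertible for large $\im z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Let $\phi_j=H^j\phi$, with $\phi_m=0$. For $0<\delta<1$ put $w=\jx/(1+\delta\jx)$. Uniformly in $\delta$ we have $|\nabla w|\lesssim1$, $|\Delta w|\lesssim w^{-1}$ and $|V|\lesssim w^{-2}$. Let $a_j=\|w^{2j}\phi_j\|$ and $b_j=\|w^{2j+1}\nabla\phi_j\|$.

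Pairing the equation $-\Delta\phi_j=\phi_{j+1}-V\phi_j$ with $w^{4j+2}\phi_j$ gives $b_j^2\lesssim a_j(b_j+a_j+a_{j+1})$. So $b_j\lesssim a_j+a_{j+1}$. For $j\ge1$,
\[
a_j^2=\langle H^*(w^{4j}\phi_j),\phi_{j-1}\rangle\lesssim a_{j-1}(a_{j+1}+b_j+a_j)\lesssim a_{j-1}(a_j+a_{j+1}).
\]
Since $a_m=0$, backward induction gives $a_j\lesssim a_{j-1}$. Letting $\delta\to0$, we obtain $\phi_j\in L^2_{2j}$.

Next we claim that if $n\ge0$ is an integer, $u\in L^2_n$ and $\Delta u\in L^2_{n+2+\sigma}$, then $u\in L^2_{n+\sigma}$. By \cite{Mc}, $\Delta$ is a Fredholm operator from $\{u:\partial^\alpha u\in L^2_{b+|\alpha|},\ |\alpha|\le2\}$ to $L^2_{b+2}$ whenever $b-d/2\notin\mathbb Z$. This applies to $b=n+\sigma$, because $0<\sigma<1/2$. The range has a complement spanned by compactly supported functions. So there is $u_1\in L^2_{n+\sigma}$ such that $u-u_1\in L^2_n$ is harmonic outside a ball. If $u-u_1$ does not vanish there, the leading term of its expansion in spherical harmonics has an integer degree $-l$ with $l>n+d/2$. Then $l\ge n+d/2+1/2$, so $u-u_1\in L^2_{n+\sigma}$. This proves the claim.

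Since $\Delta\phi_j=V\phi_j-\phi_{j+1}$, backward induction now gives $\phi_j\in L^2_{2j+\sigma}$. In particular $\phi\in L^2_\sigma$ and $\Delta\phi\in L^2_{2+\sigma}$. Pairing $\Delta\phi$ with $w^{2+2\sigma}\phi$ gives $\nabla\phi\in L^2_{1+\sigma}$.
\end{proof}

\end{document}
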